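\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}

\begin{document}
\title{Periodic energy switching for arbitrary inputs, and its optimal control,
in mixed coupled nonlinear Schr\"odinger equations with linear coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periodic energy switching in the mixed coupled nonlinear Schr\"odinger (CNLS)
equations with linear self and cross coupling is known for exact soliton
solutions. We establish it for every input of finite power. The switching
carried by each band of velocities has limits before and after the interaction,
and we express both limits through the input. Every exponentially decaying input
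splits into radiation and finitely many nonsingular bright solitons or bound
states. No smallness or genericity is assumed, and the number of components and
the signs of the nonlinearities are arbitrary. For two components we also find
the sharp lower bound on the power needed to change the switching amplitude of a
soliton. It is approached by exact solutions in which the soliton collides with
a linear dispersive pulse. In particular, switching of any amplitude can be
removed with less than half the power of the soliton that remains.
\end{abstract}
\maketitle

\section{Introduction}
Bright solitons of the focusing CNLS equations exchange intensity between their
components when they collide \cite{man,rlh}. The mixed CNLS equations, which
have nonlinearities of both signs and occur in models of left handed materials
\cite{lt}, show a different effect: a collision can amplify all the components
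of a soliton together \cite{klda}. This is the type-II shape changing collision
(type-II SCC). Kanna, Vijayajayanthi and Lakshmanan \cite{kvl} added linear self
and cross couplings to this system. From its one- and two-soliton solutions they
found that the intensities oscillate periodically, and that a type-II SCC can
enhance or remove the oscillation of a chosen soliton.

Later work on the mixed system has supplied further exact solutions, such as
bright-dark solitons \cite{vkl} and waves on plane wave backgrounds
\cite{tsu,lzg}. A general input, however, also produces radiation. For the
scalar equation the effect of radiation on solitons is well understood
\cite{ma,bjm}. For coupled equations the strongest results known to us are those
of Huang, Ling and Zhang \cite{hlz} and of Huang, Ling and Su \cite{hls}. They
give soliton asymptotics with error bounds for the \emph{focusing} system,
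assuming an input in a weighted Sobolev space, finitely many simple eigenvalues
and no spectral singularities. The mixed system lacks the positivity that makes
their Riemann--Hilbert problem solvable, and its soliton formulas can be
singular. We know of no corresponding result for it, nor of a sharp bound on the
power needed to control its switching.

In this paper we treat both questions. We use the scalar Lax operator of the
constrained Kadomtsev--Petviashvili hierarchy \cite{kss}. It evolves by unitary
conjugation whatever the signs of the nonlinearities, and this replaces the
missing positivity. Several other tools are borrowed: the characteristic function
of Liv\v sic and the Potapov--Ginzburg transform \cite{bro,ad}, spectral
subspaces defined by contour integrals with rapidly vanishing weights \cite{lm},
the asymptotic velocity of scattering theory \cite{dg}, and the binary Darboux
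transformation with matrix parameters \cite{ms,sak}. The ordering of spectral
subspaces by velocity resembles the sorting property of the Toda flow \cite{dnt}.

Section II sets up the problem. In Sec.~III we construct bright solitons
interacting with an arbitrary linear pulse. Section IV contains the asymptotic
analysis for arbitrary inputs, and Sec.~V solves the control problem. We conclude
in Sec.~VI.

\section{Statement of the problem}
With the nonlinear coefficient scaled to one, the system of Ref.~\cite{kvl} is
\begin{subequations}\label{two}
\begin{align}
iq_{1z}+q_{1tt}+\rho q_1-\chi q_2+2(|q_1|^2-|q_2|^2)q_1&=0,\\
iq_{2z}+q_{2tt}-\rho q_2+\chi q_1+2(|q_1|^2-|q_2|^2)q_2&=0.
\end{align}
\end{subequations}
It is a case of $iq_z+q_{tt}+q\Omega+2(qJq^\dagger)q=0$, where $q$ is a row of
$M$ components, $J={\rm diag}(\pm1,\dots,\pm1)$ and $\Omega J$ is Hermitian. The
matrix $e^{i\Omega z}$ preserves the form $qJq^\dagger$, so $q=ue^{i\Omega z}$
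gives
\begin{equation}\label{u}
Su=0,\qquad S=i\partial_z+\partial_t^2+V,\qquad V=2uJu^\dagger .
\end{equation}
For Eq.~(\ref{two}) with $|\chi|<\rho$ we use the equivalent transformation of
Ref.~\cite{kvl},
\[
q=u\,e^{i\Gamma Jz}
\begin{pmatrix}\cosh\frac\theta2&\sinh\frac\theta2\\
\sinh\frac\theta2&\cosh\frac\theta2\end{pmatrix},\qquad
\tanh\theta=\frac\chi\rho,\quad \Gamma=\sqrt{\rho^2-\chi^2},
\]
with $J={\rm diag}(1,-1)$. It yields
\begin{equation}\label{int}
|q_{1,2}|^2=\tfrac12|u|^2\cosh\theta\pm\tfrac12uJu^\dagger
+\sinh\theta\,{\rm Re}\big(e^{2i\Gamma z}u_1\bar u_2\big).
\end{equation}
The switching is thus determined by the matrix $u^\dagger u$. Our task is to find
its behaviour as $z\to\pm\infty$ for a given input $u_0=u(0,\cdot)\in L^2$.

We write $\ip fg=\int f^\dagger g\,dt$, which is a matrix when $f$ and $g$ are
rows. The $L^2$ norm is $\|\cdot\|$, $P=\|u_0\|^2$, and $k=k_R+ik_I$. The letters
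$c,C$ denote positive constants. Since $V$ is real, $\ip uu$ is conserved. The
standard $L^2$ theory \cite{tsut} therefore applies for every $J$. It gives a
unique global solution in $C(\mathbb R;L^2)\cap L^4_{\rm loc}(\mathbb
R;L^\infty)$, which depends continuously on $u_0$ and is of Schwartz class if
$u_0$ is. The linear equation $Sf=0$ then has a unitary propagator $U(z)$, and
$u=U(z)u_0$.

\section{Bright soliton solutions with a linear pulse}
\subsection{Multisoliton solution}
Let $v$ be a constant row with $vJv^\dagger=0$. Nonzero rows of this kind exist
only in the mixed case. If $\phi$ is any Schwartz solution of
$i\phi_z+\phi_{tt}=0$, then $\phi v$ solves Eq.~(\ref{u}). We apply a binary
Darboux transformation \cite{ms,sak} to this pulse.

Choose an $N\times N$ matrix $\Lambda$ with spectrum in $k_R>0$, an $N\times M$
matrix $\alpha$ and a row $\beta$ of length $N$. Define $\kappa$ by
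$\Lambda\kappa+\kappa\Lambda^\dagger=\alpha J\alpha^\dagger$. With a hat denoting
the unitary Fourier transform in $t$, put
\[
g=g_0+h,\qquad g_0=\beta e^{-\Lambda^\dagger t+i\Lambda^{\dagger2}z},\qquad
\hat h(p)=-\hat\phi(p)\,vJ\alpha^\dagger(ip+\Lambda^\dagger)^{-1}.
\]

\begin{theorem}
If $\kappa$ is positive definite, then
\begin{equation}\label{sol}
u=\phi v+gD^{-1}Z,\qquad D=\kappa+\int_t^\infty g^\dagger g,\qquad
Z=\alpha-\int_t^\infty g^\dagger\phi\,v
\end{equation}
is a nonsingular solution of Eq.~(\ref{u}) for every $\phi$.
\end{theorem}

\noindent{\it Proof.} Clearly $D\ge\kappa>0$. Since $g$ and $\phi$ solve the free
equation, $D_z=-i(g^\dagger g_t-g_t^\dagger g)$ and
$Z_z=i(g^\dagger\phi_t-g_t^\dagger\phi)v$. Put $\lambda=gD^{-1}g^\dagger$.
Differentiation gives $(i\partial_z+\partial_t^2)(gD^{-1})=2\lambda_tgD^{-1}$ and
then $iu_z+u_{tt}=2\lambda_tu$. Next,
\begin{equation}\label{lyap}
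\phi\,vJZ^\dagger=\phi\,vJ\alpha^\dagger=-g_t-g\Lambda^\dagger,\qquad
ZJZ^\dagger=\Lambda D+D\Lambda^\dagger-g^\dagger g .
\end{equation}
The first identity is the definition of $h$. It shows that the two sides of the
second have equal $t$ derivatives, and they agree at $t=+\infty$. Substitution
gives $uJu^\dagger=-2\,{\rm Re}(g_tD^{-1}g^\dagger)-\lambda^2=-\lambda_t$.
\hfill$\square$

For $\phi=0$ and diagonal $\Lambda$ these are the known bright multisolitons
\cite{klda}. Jordan blocks give multiple-pole solitons. We shall also use the
identity
\begin{equation}\label{pow}
u^\dagger u=|\phi|^2v^\dagger v+(Z^\dagger D^{-1}Z)_t .
\end{equation}

\subsection{Analysis of the one-soliton solution}
Let $N=1$, $\Lambda=k$ and $\beta\ne0$. For $\phi=0$, Eq.~(\ref{sol}) is the
soliton
\begin{equation}\label{one}
u=A\,k_R\,{\rm sech}\,[k_R(t-2k_Iz-t_0)]\,e^{ik_It+i(k_R^2-k_I^2)z},
\qquad AJA^\dagger=1,
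\end{equation}
with $A$ proportional to $\alpha$.

Now let $\hat\phi$ have compact support in $p>k_I$. Then $\phi$ and $h$ tend to
zero uniformly as $|z|\to\infty$. Their power lies to the left of the soliton as
$z\to-\infty$ and to its right as $z\to+\infty$. Hence, for bounded $t-2k_Iz$,
the row $Z$ tends to $\alpha$ in the first limit and to $\alpha-\ip h\phi v$ in
the second. By Eq.~(\ref{lyap}), $2k_RD=ZJZ^\dagger+|g_0|^2+o(1)$. So $u$ takes
the form (\ref{one}) in both limits, with
\begin{equation}\label{shift}
A^-\propto\alpha,\qquad A^+\propto\alpha+\zeta\,(\alpha Jv^\dagger)\,v,\qquad
\zeta=\int\frac{|\hat\phi(p)|^2}{k-ip}\,dp .
\end{equation}
A type-II SCC therefore does not need a second soliton.

\section{Shape changing collisions with periodic energy switching for arbitrary
inputs}
\subsection{Spectral problem}
At each $z$ consider the operator on scalar functions $f\in H^1$ given by
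\cite{kss}
\begin{equation}\label{L}
Lf=f_t+Kf,\qquad Kf=uJ\int_{-\infty}^tu^\dagger f,\qquad
(L+L^*)f=uJ\ip uf .
\end{equation}
Here $K$ is Hilbert--Schmidt and $\|K\|\le P$. Off the imaginary axis the
spectrum of $L$ thus consists of isolated eigenvalues of finite multiplicity,
with $|k_R|\le P$. Write $R_k=(k-L)^{-1}$. For Schwartz solutions, $Sf=0$ implies
$S(f_t)=-V_tf$ and $S(Kf)=V_tf$. Hence
\begin{equation}\label{lax}
L(z)U(z)=U(z)L(0).
\end{equation}
Written for resolvents, this passes to the limit for all $u_0\in L^2$.

For $k_R>0$ the equation $L\psi=k\psi$ has the Jost solution
$\psi(z,t,k)=e^{kt+ik^2z}m(z,t,k)$, where
\begin{equation}\label{volt}
m(t)=1-\int_{-\infty}^t\Big(\int_s^te^{-k(s'-s)}u(s')\,ds'\Big)Ju^\dagger(s)\,
m(s)\,ds .
\end{equation}
It is analytic in $k$. The inequalities of Young and Gronwall give a bound which
is uniform in $z$ and $t$,
\begin{equation}\label{mb}
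|m|\le e^{P/k_R}.
\end{equation}

Any solution of $Lf=kf$ that is square integrable near $-\infty$ vanishes if
$k_R<0$, and is a multiple of $\psi$ if $k_R>0$. To see this, use
$2k_R\|f\|^2-|f(t_0)|^2=2\,{\rm Re}\ip f{Kf}$ on a half-line $t<t_0$ on which
$\|u\|^2<|k_R|$. It follows that all eigenvalues off the axis have $k_R>0$. It
also follows that $S\psi=0$. Indeed, for Schwartz $u$ the function $S\psi$ solves
$Lf=kf$ and is $o(e^{kt})$ at $-\infty$, and the general case follows by
approximation.

Define
\[
a(k)=m(z,+\infty,k),\qquad \Theta(k)=I+\ip u{R_ku}J .
\]
By Eq.~(\ref{lax}), $\Theta$ does not depend on $z$. By Eq.~(\ref{L}),
\begin{equation}\label{Jid}
\Theta(l)^\dagger J\Theta(k)-J=(\bar l+k)\,J\ip{R_lu}{R_ku}J .
\end{equation}
The system $f_t=kf-uJF$, $F_t=u^\dagger f$ has trace $k$. It is solved by
$(\psi,\int_{-\infty}^tu^\dagger\psi)$ and by the columns of
$(R_kuJ,\,I+\int_{-\infty}^tu^\dagger R_kuJ)$. Comparing their determinant at
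$t=\pm\infty$, and then putting $l=-\bar k$ in Eq.~(\ref{Jid}), we get
\begin{equation}\label{det}
a(k)=1/\det\Theta(k)=\overline{\det\Theta(-\bar k)},\qquad k_R>0 .
\end{equation}
The eigenvalues in $k_R>0$ are the zeros of $a$. Equation~(\ref{L}) also gives
$2|k_R|\|R_k\|^2\le2\|R_k\|+\|R_ku\|^2$. Estimating the last term by
Eq.~(\ref{Jid}), we find
\begin{equation}\label{res}
\|R_k\|\le C\,(1+\|\Theta(k)\|)/|k_R| .
\end{equation}

Let $\xi$ be real and $w=k-i\xi$. We call $\xi$ \emph{regular} if
\begin{enumerate}
\item[(a)] near $w=0$ the double sector $0\ne w$, $|w_I|\le2|w_R|$ is free of
eigenvalues, and $\|\Theta\|\le C|w|^{-n}$ there for some integer $n\ge0$;
\item[(b)] $\Theta$ stays bounded as $w\to0$ through negative real values;
\item[(c)] $L-i\xi$ has dense range.
\end{enumerate}
We call $u_0$ \emph{localized} if $e^{c|t|}u_0\in L^2$ for some $c>0$, or if
$u_0\in L^1\cap L^2$ and $a$ has no zero on the imaginary axis.

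\begin{lemma}
For every $u_0\in L^2$, almost every $\xi$ is regular. If $u_0$ is localized,
there are finitely many eigenvalues, every $\xi$ is regular, and the bound in (a)
holds for all small $w$ with $w_R\ne0$.
\end{lemma}

\noindent{\it Proof.} Let $p_\pm=(I\pm J)/2$. For $k_R>0$, Eq.~(\ref{Jid}) gives
$\Theta^\dagger J\Theta\ge J$. This says that $p_+\Theta+p_-$ is invertible and
that $\Psi=(p_++p_-\Theta)(p_+\Theta+p_-)^{-1}$ is a contraction \cite{ad}. So
the entries of $\Theta=(p_++p_-\Psi)(p_+\Psi+p_-)^{-1}$ are quotients of bounded
analytic functions, and have finite nontangential limits almost everywhere. For
$k_R<0$ exchange $p_+$ and $p_-$. Eigenvalues are poles of $\Theta$ by
Eq.~(\ref{res}), so (a) and (b) hold almost everywhere.

Suppose that (b) holds and $L^*f=-i\xi f$. By Eq.~(\ref{Jid}),
$\ip fu=w\ip f{R_ku}=O(|w|^{1/2})$. Thus $\ip fu=0$, and $Lf=i\xi f$. Such
vectors are orthogonal for different $\xi$, so (c) fails at only countably many
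of these points.

If $u_0\in L^1$, Gronwall's inequality for the first order system above proves
(c) and bounds $\Theta$ in $k_R<0$. Equations~(\ref{Jid}) and (\ref{det}) then
give $\|\Theta\|\le C/|a|$ in $k_R>0$. As usual \cite{apt}, iteration of
Eq.~(\ref{volt}) shows that $a$ is continuous in $k_R\ge0$ and tends to $1$ at
infinity, and that it is analytic across the axis if $u_0$ decays exponentially.
For a localized input, $a$ thus has finitely many zeros in $k_R\ge0$, each of
finite order. \hfill$\square$

\subsection{Asymptotic forms}
Fix a regular $\xi$ and take $L=L(0)$. Let $\CC^+$ be a contour that descends from
infinity along $k_R=-P-1$, passes through $i\xi$ along the upper edges of the
sector in (a), and returns to infinity along $k_R=P+1$. We choose it to meet the
spectrum and the line $k_I=\xi$ only at $i\xi$, and to enclose all eigenvalues
with $k_I>\xi$. This is possible because the sector contains finitely many
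eigenvalues. Let $\CC^-$ be the analogous positively oriented contour in
$k_I\le\xi$. For $\delta>0$ set
\begin{equation}\label{E}
E^\pm_\delta=\frac1{2\pi i}\int_{\CC^\pm}\varphi_\delta R_k\,dk,\qquad
\varphi_\delta=e^{\delta(w^2+w^{-2})} .
\end{equation}
On and inside the contours, $\varphi_\delta$ decays like $e^{-c/|w|^2}$ at the
corner and like $e^{-c|w|^2}$ at infinity.

Let $\HH^\pm_\xi$ be the closed span of the ranges of all the $E^\pm_\delta$, and
let $\Pi^\pm_\xi$ be the \emph{orthogonal} projection onto it. Let $E^0$ be the
Riesz projection for the eigenvalues with $k_I=\xi$. Its range $\EE$ has a finite
dimension $N\ge0$.

\begin{theorem}\label{vel}
For every $u_0\in L^2$ there are nonnegative matrix measures $\Sigma^\pm$, of
total mass $\ip{u_0}{u_0}$, such that
\begin{equation}
\lim_{z\to\pm\infty}\int F(t/2z)\,u^\dagger u\,dt=\int F\,d\Sigma^\pm
\end{equation}
for all bounded continuous $F$. For almost every $\xi$,
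\begin{equation}\label{Sig}
\Sigma^+(\xi,\infty)=\ip{u_0}{\Pi_\xi^+u_0},\qquad
\Sigma^-(-\infty,\xi)=\ip{u_0}{\Pi_\xi^-u_0}.
\end{equation}
\end{theorem}

\begin{theorem}\label{res3}
Let $u_0\in L^2$ and let $\xi$ be regular. For either sign, $\EE$ has a basis
$f=(f_1,\dots,f_N)$ such that $(1-\Pi^\pm_\xi)f$ is orthonormal. Define
$\Lambda^\pm$ and $\alpha^\pm$ by
\begin{equation}\label{amp}
Lf=f\Lambda^\pm,\qquad \alpha^\pm=\ip{(1-\Pi^\pm_\xi)f}{u_0}.
\end{equation}
These parameters have $\kappa=I$. For a suitable $\beta^\pm$, the nonsingular
solution $s^\pm_\xi$ given by Eq.~(\ref{sol}) with $\phi=0$ has the following
properties as $z\to\pm\infty$. On the window $W=\{|t-2\xi z|\le\sqrt{|z|}\}$, the
difference $u-s^\pm_\xi$ tends to zero in $L^2+L^\infty$, and
$\int_Wu^\dagger u\to\ip{s_\xi^\pm}{s_\xi^\pm}$. (For $N=0$ we set
$s^\pm_\xi=0$.) If $u_0$ is localized, then moreover
\begin{equation}\label{glob}
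\lim_{z\to\pm\infty}\ \sup_{t_0}\int_{t_0}^{t_0+1}
\Big|u-\sum_\xi s^\pm_\xi\Big|^2dt=0,
\end{equation}
where the sum is finite.
\end{theorem}

For Eq.~(\ref{two}) with $|\chi|<\rho$ the theorems have these consequences.
\begin{enumerate}
\item Let $\Delta$ be an interval whose end points are not atoms of $\Sigma^\pm$.
By Eq.~(\ref{int}), as $z\to\pm\infty$,
\[
\int_{t/2z\in\Delta}|q_j|^2dt={\rm const}
+\sinh\theta\,{\rm Re}\big[e^{2i\Gamma z}\Sigma^\pm_{21}(\Delta)\big]+o(1).
\]
So for every input the power in such a band becomes periodic, with period
$\pi/\Gamma$. Since $\Sigma^+(\mathbb R)=\Sigma^-(\mathbb R)$, the interaction
only redistributes the complex switching amplitude among the velocities.
\item If $N=1$, then $s_\xi^\pm$ is the soliton (\ref{one}) with
$A^\pm=\alpha^\pm/\sqrt{2k_R}$, up to a phase. Equation~(\ref{amp}) thus extends
the two-soliton amplitude formulas of Ref.~\cite{kvl} to any number of solitons
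and to radiation of any size. The nonsingularity conditions imposed there hold
automatically for the emerging solitons.
\end{enumerate}

It is enough to prove the theorems for $z\to+\infty$. The other limit follows by
considering the solution $\bar u(-z,t)$.

\subsection{Separation of velocities}
Let $\GG$ be the closed span of the ranges of all the $(E^-_\delta)^*$, and let
$\BB=(1-\Pi_\xi^+)\EE$.

\begin{lemma}\label{sep}
We have $L^2=\GG\oplus\BB\oplus\HH_\xi^+$, orthogonally, and $\dim\BB=N$. Fix
$\ell>0$. For $f$ in these three spaces, $U(z)f$ lies respectively to the left
of, inside, and to the right of the interval $|t-2\xi z|\le\ell\sqrt z$, up to an
error that tends to zero in $L^2$ as $z\to+\infty$.
\end{lemma}

\noindent{\it Proof.} (i) \emph{Wave packets.} Let $f=E_\delta^+h$, where
$h\in L^2$ has compact support. Let $h_k$ be the solution of $(k-L)h_k=h$ that
vanishes to the left of this support. It is entire in $k$, and bounded for
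$|k_R|\le P+1$ and bounded $t$. Hence $\int_{\CC^+}\varphi_\delta h_k\,dk=0$.

The difference $R_kh-h_k$ vanishes for $k_R<0$ and equals $\eta(k)\psi(0,t,k)$
for $k_R>0$. Letting $t\to+\infty$ gives $\eta a=-\lim e^{-kt}h_k$. The function
$e^{-kt}h_k$ solves Eq.~(\ref{volt}) with $1$ replaced by a bounded function.
Therefore $|\eta|\le Ce^{P/k_R}|\det\Theta|$. Put
$d\nu=\varphi_\delta\eta\,dk/2\pi i$ on the right half of $\CC^+$, and
\[
F_j(z,t)=\int k^j\psi(z,t,k)\,d\nu .
\]
These integrals converge, since $\varphi_\delta$ overcomes every factor
$e^{C/k_R}$ at the corner. We have shown that $F_0(0,\cdot)=f$. In the same way
$F_j(0,\cdot)=L^jf$.

We claim that $F_0=U(z)f$. The differences $d_j=F_j-U(z)L^jf$ vanish at $z=0$ and
satisfy $Sd_j=0$ and $\partial_td_j=d_{j+1}-Kd_j$. Use the $L^2$ norm with the
weight $\omega=(1+e^t)^{-2P-4}$. On a bounded $z$ interval, Eq.~(\ref{mb}) and
the Gaussian decay of $\varphi_\delta$ give $\|d_j\|_\omega\le C^{j+1}\sqrt{j!}$.
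Because $\omega$ decreases, $\|Kd_j\|_\omega\le P\|d_j\|_\omega$. Thus
\[
\Big|\frac d{dz}\|d_j\|_\omega^2\Big|
=2\Big|{\rm Im}\!\int\omega'\bar d_j\,\partial_td_j\Big|
\le C\|d_j\|_\omega\big(\|d_j\|_\omega+\|d_{j+1}\|_\omega\big).
\]
So $\|d_j(z)\|_\omega\le C\int_0^z\|d_{j+1}\|_\omega$. Iteration gives
$\|d_0\|_\omega\le C^{j+1}/\sqrt{j!}\to0$, which proves the claim.

By Eq.~(\ref{mb}), the norm of $U(z)f$ on $t<2\xi z+\ell\sqrt z$ is now at most
\[
\int(2k_R)^{-1/2}e^{P/k_R}\,e^{k_R\ell\sqrt z-2k_R(k_I-\xi)z}\,|d\nu| .
\]
On the contour $k_I-\xi\ge ck_R$. The last exponential is therefore bounded and
tends to zero pointwise, and the integral tends to zero. By density and
unitarity, every state of $\HH^+_\xi$ ends to the right of the interval.

(ii) \emph{Root vectors.} Let the row $f$ be a basis of $\EE$, with
$Lf=f\Lambda$. Taking $\Lambda$ triangular shows that the solutions of this
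equation which are square integrable near $-\infty$ form a space of dimension at
most $N$. They are therefore the rows $\gamma\psi(z,t,\Lambda)$. Hence
\begin{equation}\label{root}
U(z)f=\gamma\,m(z,t,\Lambda)\,e^{\Lambda t+i\Lambda^2z},
\end{equation}
and $\gamma$ is independent of $z$ because $S$ annihilates both $U(z)f$ and
$\psi$. For $t<2\xi z$ this is $O(z^Ne^{c(t-2\xi z)})$. So the states of $\EE$
leave no power to the left of the interval.

The reflection $t\to-t$ turns $L^*$ into the operator $L$ of the reflected
solution, whose matrix $\Theta$ is $J\Theta(\bar k)^\dagger J$. Steps (i) and
(ii) used only (a), so they apply to it. Thus the states of $\GG$ end to the left
of the interval, and those of $\EE'={\rm ran}\,(E^0)^*$ leave no power to its
right.

(iii) \emph{Completeness.} For small $\epsilon>0$ put
\[
b(k)=\Big(\frac w{w+\epsilon}\Big)^{n+1}(1+\epsilon w)^{-2}.
\]
By (b) and Eq.~(\ref{res}), $\epsilon(L-i\xi+\epsilon)^{-1}$ is bounded as
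$\epsilon\to0$. It tends to zero on the range of $L-i\xi$, which is dense. Hence
$b(L)\to1$ strongly.

The poles of $b$ lie outside both contours, so
$E_\delta^\pm b(L)=(2\pi i)^{-1}\int_{\CC^\pm}\varphi_\delta bR_k\,dk$. By (a),
$bR_k$ is bounded near the corner throughout the sector. It is $O(|k|^{-2})$ at
infinity outside the contours. Let $\delta\to0$ and sum the residues in the two
regions outside the contours. This gives, in operator norm,
\[
b(L)=\lim_{\delta\to0}\,(E_\delta^++E^0+E_\delta^-)\,b(L).
\]
All these operators commute. If $f\perp\GG$, then $E_\delta^-f=0$ for all
$\delta$. So $b(L)f$, and hence $f$, lies in the closed space $\HH_\xi^++\EE$.
Taking adjoints shows likewise that $f\perp\HH^+_\xi$ implies $f\in\GG+\EE'$.

By (i), (ii) and unitarity, $\HH_\xi^++\EE$ is orthogonal to $\GG$. Thus
$\GG^\perp=\HH_\xi^+\oplus\BB$. A state of $\BB$ belongs both to $\HH^+_\xi+\EE$
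and to $\GG+\EE'$, so it leaves no power on either side. Finally
$E^0E_\delta^+=0$ gives $\EE\cap\HH_\xi^+=\{0\}$, so $\dim\BB=N$.
\hfill$\square$

\medskip
\noindent{\it Proof of Theorem \ref{vel}.} Almost every $\xi$ is regular and has
$N=0$. For these values Lemma~\ref{sep} gives
$\int_{t>2\xi z}u^\dagger u\to\ip{u_0}{\Pi^+_\xi u_0}$. For Schwartz $f$,
Eq.~(\ref{lax}) gives $\|\partial_tU(z)f\|\le\|Lf\|+P\|f\|$, and hence
$\|tU(z)f\|=O(z)$. By density no power escapes to infinite velocity. The measures
are thus tight, and their distribution functions converge on a dense set. This
proves the theorem. \hfill$\square$

\subsection{Emergence of the solitons}
We now prove Theorem~\ref{res3}. The basis exists by Lemma~\ref{sep}, which also
settles the window statements for $N=0$. Let $N\ge1$, drop the superscript $+$,
and write $f$ for $U(z)f$ and $W=[t_1,t_2]$. By Lemma~\ref{sep},
\begin{equation}\label{ufa}
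\|u-f\alpha\|_{L^2(W)}\to0,\qquad \int_Wu^\dagger u\to\alpha^\dagger\alpha .
\end{equation}
Since $\ell$ in the lemma is arbitrary, $u$ and $f$ tend to zero in $L^2$ within
any fixed distance of $t_1$ and $t_2$. The idea is to remove the solitons by a
Darboux transformation and to show that the remaining field is small on $W$.

(i) \emph{Right end of the window.} Put $Q=\int_{-\infty}^tf^\dagger f$ and
$X=\int_{-\infty}^tf^\dagger u$. From $f_t+uJX^\dagger=f\Lambda$ we obtain
\begin{equation}\label{Qid}
f^\dagger f+XJX^\dagger=\Lambda^\dagger Q+Q\Lambda .
\end{equation}
At $t=t_2$ we have $Q\to I$ and $X\to\alpha$. Also $f(t_2)\to0$, since $f$ is
bounded in $H^1$. Hence $\alpha J\alpha^\dagger=\Lambda+\Lambda^\dagger$, that
is, $\kappa=I$.

(ii) \emph{Left end of the window.} Apply Eq.~(\ref{det}) to the field cut off to
the right of $t$. The cutoff does not change $R_{-\bar k}u$ to the left of $t$,
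so $\overline{m(z,t,k)}=\det(I+\int_{-\infty}^tu^\dagger R_{-\bar k}u\,J)$. By
Eq.~(\ref{lax}) and Lemma~\ref{sep}, for each fixed $s$,
\[
m(z,t_1+s,k)\to a_1(k)=\det\big(I+J\ip{R_{-\bar k}u_0}{\Pi_\GG u_0}\big),
\]
where $\Pi_\GG$ is the orthogonal projection onto $\GG$. By Eq.~(\ref{mb}) the
convergence is locally uniform in $k$.

The matrix $a_1(\Lambda)$ is invertible. Indeed, let $k$ be an eigenvalue of
$\Lambda$, and let $x$ be in the kernel of the matrix in the last determinant.
The function $p=R_{-\bar k}^*\Pi_\GG u_0x$ belongs to $\GG$, and
$J\ip{u_0}p=-x$. By Eq.~(\ref{L}), $(L-k)p=(\Pi_\GG-1)u_0x$, which is orthogonal
to $\GG$. Hence $(L-k)E_\delta^-p=0$, and so $E_\delta^-p=E^0E_\delta^-p=0$. Thus
$p\perp\GG$, which forces $p=0$ and $x=0$.

Let $G=\int_{-\infty}^0e^{\Lambda^\dagger s}\gamma^\dagger\gamma e^{\Lambda
s}ds$. If $Gx=0$, then $\gamma\Lambda^jx=0$ for all $j$, and Eq.~(\ref{root})
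gives $fx=0$. So $G>0$. From $\Lambda^\dagger G+G\Lambda=\gamma^\dagger\gamma$ we
get $G^{-1}=\int_0^\infty e^{-\Lambda s}G^{-1}\gamma^\dagger\gamma
G^{-1}e^{-\Lambda^\dagger s}ds$. The vector $G^{-1}\gamma^\dagger$ is therefore
cyclic for $\Lambda$.

Put $B=a_1(\Lambda)e^{\Lambda t_1+i\Lambda^2z}$. By Eq.~(\ref{root}),
$f(t_1+s)B^{-1}$ tends to $\gamma e^{\Lambda s}$ and is bounded by $Ce^{cs}$ for
$s\le0$. Thus at $t=t_1$,
\begin{equation}\label{left}
f=(\gamma+o(1))B,\qquad Q=B^\dagger(G+o(1))B,\qquad X=B^\dagger o(1).
\end{equation}
In particular $Q>0$ on $W$ for large $z$. We define the soliton $s_\xi$ by
\[
\beta^\dagger=a_1(\Lambda)^{-1}G^{-1}\gamma^\dagger,\qquad
y_0=g_0^\dagger=e^{-\Lambda t-i\Lambda^2z}\beta^\dagger,\qquad
D=I+\int_t^\infty y_0y_0^\dagger .
\]
Since $\beta^\dagger$ is cyclic, $D^{-1}(t_1)\to0$, while $D^{-1}(t_2)\to I$. By
Eq.~(\ref{pow}), $\ip{s_\xi}{s_\xi}=\alpha^\dagger\alpha$, and the power of
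$s_\xi$ outside $W$ tends to zero.

(iii) \emph{Inside the window.} Set $y=Q^{-1}f^\dagger$, $Y=Q^{-1}X$ and
$r=u-fY$. Differentiation and Eq.~(\ref{Qid}) give
\[
y_t=-\Lambda y-YJr^\dagger,\quad Y_t=yr,\quad (Q^{-1})_t=-yy^\dagger,\quad
r^\dagger r=u^\dagger u-(X^\dagger Q^{-1}X)_t .
\]
Integrate the last identity over $W$. By Eqs.~(\ref{ufa}) and (\ref{left}) and
step (i), $\|r\|_{L^2(W)}\to0$. The first two identities give
\begin{gather*}
y(t)=e^{-\Lambda(t-t_1)}y(t_1)
-\int_{t_1}^te^{-\Lambda(t-s)}Y(t_2)Jr^\dagger(s)\,ds+(\mathcal Ty)(t),\\
(\mathcal Ty)(t)=\int_{t_1}^t\!ds\int_s^{t_2}\!ds'\,
e^{-\Lambda(t-s)}y(s')\,r(s')Jr^\dagger(s).
\end{gather*}
Let $\mathcal A$ be the algebra of polynomials in $\Lambda$. By Eq.~(\ref{left})
and cyclicity, the first term is $(I+\mu_1)y_0(t)$, with $\mu_1\in\mathcal A$ and
$\mu_1\to0$. The second term tends to zero in $L^2(W)$, and on this space
$\mathcal T$ has norm $O(\|r\|^2_{L^2(W)})$.

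The operator $\mathcal T$ also preserves the functions $\mu(t)y_0(t)$ with
$\mu(t)\in\mathcal A$, because
\[
e^{-\Lambda(t-s)}\mu(s')y_0(s')=e^{-\Lambda(s'-s)}\mu(s')y_0(t).
\]
As $s'>s$, its action on $\mu$ has norm $O(\|r\|^2_{L^2(W)})$ in the supremum
norm. Summing the Neumann series for the two terms separately, we find
\[
y=(I+\mu(t))\,y_0+y_1,\qquad \mu(t)\in\mathcal A,\quad
\sup_W\|\mu\|\to0,\quad \|y_1\|_{L^2(W)}\to0 .
\]
For all columns $x$ and all $z,t$, the functions $s\mapsto x^\dagger y_0(t+s)$
lie in one finite dimensional space, which is invariant under differentiation.
Equivalence of norms on that space gives, for $0\le j<N$,
\[
|x^\dagger\Lambda^jy_0(t)|^2+\int_t^\infty|x^\dagger\Lambda^jy_0|^2
\le C\,x^\dagger D(t)x .
\]
Consequently, uniformly in $x$ and in $t\in W$,
\[
x^\dagger Q^{-1}(t)x=x^\dagger Q^{-1}(t_2)x+\int_t^{t_2}|x^\dagger y|^2
=(1+o(1))\,x^\dagger D(t)x .
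\]
So $Q=D^{-1/2}(I+o(1))D^{-1/2}$. The same inequality shows that $D^{-1/2}y_0$ is
bounded and that $D^{-1/2}\mu y_0\to0$ uniformly. Hence
$f^\dagger=Qy=D^{-1}y_0+o(1)+Qy_1$ on $W$, with a uniform error $o(1)$. Together
with Eq.~(\ref{ufa}), this proves that $u-s_\xi\to0$ in $L^2+L^\infty$ on $W$.

(iv) \emph{Outside the windows.} Let $u_0$ be localized and let $\xi$ be
arbitrary. For $\xi'$ slightly larger than $\xi$, define $E_\delta^+(\xi')$ with
the translated contour, and keep the function $b$ attached to $\xi$. By Lemma~1,
$\|bR_k\|\le C/|k_R|$ near $i\xi$. Dominated convergence gives
$E_\delta^+(\xi')b(L)\to E_\delta^+(\xi)b(L)$ as $\xi'\downarrow\xi$. Since
$b(L)\to1$, the space $\HH^+_\xi$ lies in the closed span of the $\HH^+_{\xi'}$
with $\xi'>\xi$. By reflection the corresponding statement holds for $\GG$, with
$\xi'<\xi$. Lemma~\ref{sep} now yields
\[
\lim_{\epsilon\to0}\ \limsup_{z\to\infty}
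\int_{|t/2z-\xi|<\epsilon,\ t\notin W}|u|^2dt=0 .
\]
If Eq.~(\ref{glob}) failed along a sequence $(z,t_0)$, then $t_0/2z$ would be
bounded, by the tightness in Theorem~\ref{vel}. A subsequence would converge to
some $\xi$. This contradicts the last limit and the result on $W$.
\hfill$\square$

\section{Optimal control of the periodic energy switching}
We return to Eq.~(\ref{two}) with $0<|\chi|<\rho$. For the soliton (\ref{one})
write $|A_1|=\cosh(d/2)$ and $|A_2|=\sinh(d/2)$, with $d\ge0$. By
Eq.~(\ref{int}), its peak intensities oscillate with amplitude
$\frac12k_R^2|\sinh\theta|\sinh d$. Its power is $2k_R\cosh d$.

Consider any solution of finite power that contains this soliton. By this we mean
that, as $z\to\pm\infty$, it approaches a soliton (\ref{one}) with wave number
$k$ and amplitudes $A^\pm$, in $L^2$ on bounded intervals of $t-2k_Iz$. Let
$d_\pm$ be the corresponding values of $d$. The rest of the incoming field may
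consist of solitons, radiation or both. Its power
\[
P_c=P-2k_R\cosh d_-
\]
is the cost of the control. (Averaged over a period, powers of $q$ are those of
$u$ multiplied by $\cosh\theta$.)

\begin{theorem}
Every such solution satisfies
\begin{equation}\label{cost}
P_c\ge k_R\times
\begin{cases}
e^{d_+}-e^{d_-},& d_+\ge d_-\quad\text{(enhancement)},\\
e^{-d_+}-e^{-d_-},& d_+\le d_-\quad\text{(suppression)}.
\end{cases}
\end{equation}
For all $k$ and $d_\pm$, the right side is the infimum of $P_c$, already among
the solutions (\ref{sol}) with $N=1$.
\end{theorem}

\noindent{\it Proof.} The matrix $\ip uu$ is conserved, and by Fatou's lemma it
dominates both matrices $2k_RA^{\pm\dagger}A^\pm$. Now $P_c$ is the trace of the
nonnegative matrix $\ip uu-2k_RA^{-\dagger}A^-$. For every unit column $x$ it
follows that
\[
P_c\ge2k_R\big(|A^+x|^2-|A^-x|^2\big).
\]
Take $x=(1,e^{i\vartheta})^T/\sqrt2$. As $\vartheta$ varies, $2|A^\pm x|^2$ ranges
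over $[e^{-d_\pm},e^{d_\pm}]$. Maximizing $|A^+x|$ gives the first bound, and
minimizing $|A^-x|$ gives the second.

For sharpness we may assume $d_+\ne d_-$. Use Eq.~(\ref{shift}) with
$\alpha=(\cosh\frac{d_-}2,\sinh\frac{d_-}2)$ and $|v_1|=|v_2|=1$, and let
$\hat\phi$ be supported in $(k_I,k_I+\epsilon)$. Integration of Eq.~(\ref{pow})
gives $P_c=2\|\phi\|^2$. Hence $\zeta=(1+O(\epsilon))P_c/2k_R$. For $v=(1,\pm1)$,
\[
\frac{A_1^+\pm A_2^+}{A_1^+\mp A_2^+}=e^{\pm d_-}+2\zeta .
\]
In the limit $\epsilon\to0$ this reads $e^{\pm d_+}=e^{\pm d_-}+P_c/k_R$, valid
for the lower sign while the right side is at most $1$. This is equality in
Eq.~(\ref{cost}). For a target $d_+>0$ and small $\epsilon$, the intermediate
value theorem gives an amplitude of $\phi$ that reaches the target exactly, with
$P_c$ as close to the bound as we wish.

For $d_+=0$ take $v=(1,-e^{i\vartheta})$. By Eq.~(\ref{shift}), $A_2^+=0$ exactly
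when
\begin{equation}\label{off}
1/\zeta=1+e^{i\vartheta}\coth(d_-/2).
\end{equation}
The right side describes a circle that encloses the origin. Since scaling $\phi$
moves $1/\zeta$ along a ray, Eq.~(\ref{off}) can always be solved. As
$\epsilon\to0$ we have $\arg\zeta\to0$, so $\zeta\to(1-e^{-d_-})/2$ and
$P_c\to k_R(1-e^{-d_-})$. \hfill$\square$

Two features of this result deserve mention.
\begin{enumerate}
\item Complete suppression, obtained in Ref.~\cite{kvl} with a second soliton, can
be produced by a linear pulse of \emph{any} nonzero smooth spectrum with compact
support in $p>k_I$. Only its amplitude and the phase $\vartheta$ need to be tuned,
according to Eq.~(\ref{off}).
\item Enhancement and suppression have very different costs. Creating the
switching $\sinh d$ from zero costs $k_R(e^d-1)$, which is unbounded. Removing it
costs $k_R(1-e^{-d})$. For every $d$ this is less than half of the power $2k_R$ of
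the soliton that remains.
\end{enumerate}

\section{Conclusion}
We have extended the periodic energy switching of Ref.~\cite{kvl} from one- and
two-soliton solutions to all inputs of finite power. Equation~(\ref{Sig}) gives
its distribution over velocities before and after the interaction. Localized
inputs split into nonsingular solitons and radiation, with the amplitudes
(\ref{amp}). Multiple eigenvalues and equal velocities are allowed, and so are
spectral singularities when the input decays exponentially. The sharp cost of
changing the switching of a soliton is given by Eq.~(\ref{cost}).

The method gives neither rates of convergence nor the phase of the radiation,
both of which are known for generic focusing inputs \cite{hlz,hls}. For inputs
that are not localized, Theorem~\ref{res3} does not describe the profile of the
field at the irregular velocities, which form a set of measure zero.

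\end{document}
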